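\documentclass[12pt]{amsart}
\usepackage{fullpage,url}

\newcommand{\A}{{\mathbf A}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\desc}{{\operatorname{desc}}}
\newcommand{\AS}{{\operatorname{AS}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Descent obstruction]{The descent obstruction for quasi-projective varieties over function fields}
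\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any quasi-projective variety over a global function field.
We construct a single torsor over $X$, under a one-dimensional affine group scheme depending only on the characteristic, such that the adelic points surviving it are precisely the rational points.
Thus, once non-smooth groups are admitted, descent accounts for every failure of the Hasse principle.
With smooth groups, two successive descents do the same.
Both conclusions are false over number fields.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an imperfect field of characteristic $p$, and $t$ is a fixed element of $K-K^p$.
Whenever places or ad\`eles are mentioned, $K$ is a global function field.
In that case $K_v$ is its completion at a place $v$, with residue field $\F_v$, and $\A$ is its ring of ad\`eles.

A {\em $K$-group} is an affine group scheme of finite type over $K$, not necessarily smooth.
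Torsors and cohomology are taken in the fppf topology.
For a power $q$ of $p$, let $\alpha_q$ be the kernel of the $q$-th power map on $\G_a$, and put
\[
	G_q := \alpha_q \rtimes \G_m,
\]
where $\G_m$ acts by scalar multiplication.

Let $X$ be a separated $K$-scheme of finite type.
Call $X$ {\em divisorial} if it is covered by affine open subschemes each of which is the nonvanishing locus of a section of a line bundle.
Quasi-projective schemes are divisorial.
So are smooth ones, since in a smooth separated scheme the complement of a dense affine open subscheme is the support of a Cartier divisor.

A torsor $f\colon Y \to X$ under a $K$-group $G$ defines, for each field $L \supseteq K$, a map
\[
	\ev_f \colon X(L) \to H^1(L,G)
\]
sending a point to the class of the fiber above it.
Say that $(x_v) \in X(\A)$ {\em survives} $f$ if there is a class $\tau \in H^1(K,G)$ whose image in $H^1(K_v,G)$ is $\ev_f(x_v)$ for every $v$.
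Let $X(\A)^f$ be the set of surviving points, and let $X(\A)^{\desc}$ be the intersection of these sets over all $G$ and all $f$.
It contains $X(K)$.

A basic problem is to find cohomological conditions that distinguish the rational points among the adelic ones.
Poonen and Voloch \cite{PV} showed that the Brauer--Manin set $X(\A)^{\Br}$ equals $X(K)$ for many subvarieties of abelian varieties over global function fields.
Creutz and Voloch \cite{CV} obtained the same equality for all nonisotrivial curves of genus at least $2$.
Creutz \cite{Creutz} treated arbitrary subvarieties of abelian varieties without isotrivial quotient, proving that $X(K)$ is dense in $X(\A)^{\Br}$ if Tate--Shafarevich groups are finite.
For affine varieties, Harari and Voloch \cite{HV} showed that torsors under $\Z/p\Z$ or $\alpha_p$ are enough.

For projective varieties in general, the known results are negative.
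Over every global field there is a smooth projective variety with no rational point for which the Brauer--Manin obstruction is insufficient even when applied to finite \'etale covers \cite{Poonen,Viray}.
Over number fields, descent gives nothing more than that obstruction \cite{Demarche,Skorobogatov}, and neither does iterated descent \cite{Cao}.
We show that over function fields descent is sufficient, with no hypothesis on the geometry of $X$ and none on Tate--Shafarevich groups.

\begin{theorem}
\label{T:main}
Suppose that $K$ is a global function field.
Let $q=p$ if $p$ is odd, and let $q=4$ if $p=2$.
\begin{enumerate}
\item[(a)]
If $X$ is quasi-projective, then there is a $G_q$-torsor $f\colon Y \to X$ such that $X(K)=X(\A)^f$.
\item[(b)]
If $X$ is divisorial, for instance smooth, then there is a torsor with the same property under a group of the form $\alpha_p^N \rtimes \G_m^r$.
\end{enumerate}
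In either case, $X(K)=X(\A)^{\desc}$.
\end{theorem}

\begin{remark}
The mechanism can be seen on $\PP^1$ when $p$ is odd.
For a field $L \supseteq K$, the set $H^1(L,G_p)$ is the quotient of $L/L^p$ by $(L^\times)^p$, so it consists of a projective space over $L^p$ and one further point.
The equation $z^p=tx_0^p+t^2x_1^p$ defines a $G_p$-torsor over $\PP^1$.
If $t \notin L^p$, its evaluation map identifies $\PP^1(L)$ with a line in that projective space.
Hence the fiber determines the point.
\end{remark}

Theorem~\ref{T:main} is deduced from a statement about arbitrary imperfect fields.
In it, separable extensions are not assumed to be algebraic.

\begin{theorem}
\label{T:cartesian}
Let $K$ be any imperfect field, and let $X$ be divisorial.
There are a $K$-group $G$ and a $G$-torsor $f\colon Y \to X$ such that the following hold for every separable extension $L$ of $K$.
\begin{enumerate}
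\item[(i)]
The map $\ev_f\colon X(L) \to H^1(L,G)$ is injective.
\item[(ii)]
If $x \in X(L)$ and $\ev_f(x)$ is the image of a class $\tau \in H^1(K,G)$, then $x \in X(K)$, and $\ev_f(x)=\tau$ in $H^1(K,G)$.
\end{enumerate}
One may take $G$ of the form $\alpha_p^N \rtimes \G_m^r$.
If $X$ is quasi-projective, one may instead take $G=G_q$ for any power $q \ge 3$ of $p$.
\end{theorem}

The groups above are not smooth, and the descent obstruction is often defined with smooth groups only.
In the last section we show that smooth commutative groups suffice if one descends twice.
For a $K$-scheme $C$, let $C(\A)^{\AS}$ be the set of adelic points surviving every $\Z/p\Z$-torsor over $C$.

\begin{theorem}
\label{T:iterated}
Suppose that $K$ is a global function field and that $X$ is divisorial.
Then there is a torsor $\pi\colon C \to X$ under a split torus such that
\[
	X(K)=\pi\bigl(C(\A)^{\AS}\bigr)=\pi\bigl(C(\A)^{\Br}\bigr).
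\]
If $X$ is quasi-projective, the torus may be taken to be $\G_m$.
\end{theorem}

\begin{remark}
The closest earlier work is \cite{HV}.
The idea that $\alpha_p$-torsors detect rationality comes from there, and Theorem~\ref{T:iterated} is the Artin--Schreier argument of that paper applied to a cone over $X$.
The torsors in \cite{HV} are built from regular functions, so they give nothing on a projective variety.
What is added here is that twisting $\alpha_q$ by a line bundle gives torsors under one fixed $K$-group, and that their classes still detect rationality.
The group $\alpha_p \rtimes \G_m$ appears in \cite{GGMB} as a source of examples over valued fields.
Encoding a tuple by a single element with the help of a $p$-basis, as in Section~\ref{S:fields}, is a standard device.
\end{remark}

\begin{remark}
These results fall short of the question that motivated \cite{PV}, whether the Brauer--Manin obstruction suffices for curves over number fields.
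The method has no analogue in characteristic $0$, and it does not determine $X(\A)^{\Br}$ itself.
It also gives no algorithm: by Theorem~\ref{T:cartesian}, the twists of $Y$ with points everywhere locally are in bijection with $X(K)$.
No obstruction that is exact for all quasi-projective $X$ can be decidable, because Hilbert's tenth problem over $K$ is undecidable (see \cite{Eisentraeger} and the references there).
\end{remark}

\section{Imperfect fields}
\label{S:fields}

We use MacLane's criterion: an extension $L$ of $K$ is separable if and only if $K$ and $L^p$ are linearly disjoint over $K^p$, and then $K$ and $L^q$ are linearly disjoint over $K^q$ for every power $q$ of $p$ \cite[VIII, \S4]{Lang}.

\begin{lemma}
\label{L:coefficients}
Let $L$ be a separable extension of $K$, and let $q$ be a power of $p$.
For $a_0,\ldots,a_{q-1} \in L$, put $c=\sum_{j=0}^{q-1} t^j a_j^q$.
\begin{enumerate}
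\item[(a)] The $a_j$ are determined by $c$.
\item[(b)] If $c \in K$, then all the $a_j$ are in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t \notin K^p$, the element $t^q$ is not a $p$-th power in $K^q$.
Hence $t$ has degree $q$ over $K^q$, and we may extend $1,t,\ldots,t^{q-1}$ to a basis $(e_i)$ of $K$ over $K^q$.
By linear disjointness, the $e_i$ are linearly independent over $L^q$.
This proves (a), because the $q$-th power map is injective.
If $c \in K$, then also $c=\sum_i e_i c_i^q$ with $c_i \in K$, and comparing coefficients proves (b).
\end{proof}

\begin{lemma}
\label{L:completion}
If $K$ is a global function field, then each $K_v$ is separable over $K$.
\end{lemma}

\begin{proof}
Let $\varpi \in K$ be a uniformizer at $v$.
The elements $1,\varpi,\ldots,\varpi^{p-1}$ have distinct valuations modulo $p$, so they are linearly independent over $K_v^p$.
They form a basis of $K$ over $K^p$, since $[K:K^p]=p$.
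\end{proof}

The next proposition replaces projective space by a single coordinate.
It is the reason that the group in Theorem~\ref{T:main}(a) can be chosen independently of $X$.

\begin{proposition}
\label{P:one function}
For each $n \ge 1$ there are forms $A,B \in K[x_0,\ldots,x_n]$ of the same positive degree such that the following hold for every separable extension $L$ of $K$.
\begin{enumerate}
\item[(a)] The form $B$ has no zero in $\PP^n(L)$.
\item[(b)] The map $\phi:=A/B \colon \PP^n(L) \to L$ is injective.
\item[(c)] If $x \in \PP^n(L)$ and $\phi(x) \in K$, then $x \in \PP^n(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a power $Q$ of $p$ with $Q>n$, and let
\[
	D=\sum_{i=0}^n t^i x_i^Q.
\]
By Lemma~\ref{L:coefficients}(a), the form $D$ has no zero in $\PP^n(L)$.
Let $m_0,\ldots,m_M$ be the monomials of degree $Q$ in $x_0,\ldots,x_n$.
Choose a power $R$ of $p$ with $R>M$, and put
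\[
	A=\sum_{j=0}^M t^j m_j^R, \qquad B=D^R.
\]
Both forms have degree $QR$, and (a) holds.
For $x \in \PP^n(L)$ we have
\[
	\phi(x)=\sum_{j=0}^M t^j \left(\frac{m_j(x)}{D(x)}\right)^R.
\]
By Lemma~\ref{L:coefficients}, the value $\phi(x)$ determines all the ratios $m_j(x)/D(x)$, and these lie in $K$ if $\phi(x)$ does.
The ratios are homogeneous coordinates for the image of $x$ under the Veronese map $\PP^n \to \PP^M$.
That map is a closed immersion defined over $K$, so (b) and (c) follow.
\end{proof}

\section{Torsors under non-smooth groups}
\label{S:torsors}

\subsection{Construction and classification}

Fix a power $q$ of $p$, a split torus $T=\G_m^r$, and characters $\chi_1,\ldots,\chi_N$ of $T$.
Let $G=\alpha_q^N \rtimes T$, where $T$ acts on the $i$-th factor through $\chi_i$.
We write $\chi=(\chi_1,\ldots,\chi_N)$, and perform operations on $N$-tuples coordinatewise.
The group law is then
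\[
	(\beta,\lambda)(\beta',\lambda')=(\beta+\chi(\lambda)\beta',\lambda\lambda').
\]

\begin{lemma}
\label{L:construction}
Let $C \to X$ be a $T$-torsor.
Let $s\colon C \to \Aff^N$ be a morphism satisfying $s(\lambda u)=\chi(\lambda)^q s(u)$.
Then
\[
	Y:=\{(u,z) \in C \times \Aff^N : z^q=s(u)\}
\]
is a $G$-torsor over $X$ for the action $(\beta,\lambda)(u,z)=(\lambda u,\chi(\lambda)z+\beta)$.
\end{lemma}

\begin{proof}
The formula defines an action on $C \times \Aff^N$.
It preserves $Y$, since $\beta^q=0$.
The morphism $Y \to C$ is finite free of rank $q^N$, so $Y \to X$ is faithfully flat and of finite presentation.

Let $(u,z)$ and $(u',z')$ be points of $Y$ with values in a $K$-algebra, lying above the same point of $X$.
There is a unique $\lambda$ with $u'=\lambda u$.
Put $\beta=z'-\chi(\lambda)z$.
Then $\beta^q=s(u')-\chi(\lambda)^q s(u)=0$, so $(\beta,\lambda)$ is the unique point of $G$ taking $(u,z)$ to $(u',z')$.
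\end{proof}

For a field $L \supseteq K$ and a point $c \in \Aff^N(L)$, the same construction over $\Spec L$ gives a $G$-torsor
\[
	Y_c:=\{(\mu,z) \in T_L \times \Aff^N_L : z^q=\chi(\mu)^q c\}.
\]
Let $[c] \in H^1(L,G)$ be its class.

In the situation of Lemma~\ref{L:construction}, any $x \in X(L)$ lifts to some $u \in C(L)$, by Hilbert's Theorem~90.
The map $(\mu,z) \mapsto (\mu u,z)$ identifies $Y_{s(u)}$ with the fiber of $f\colon Y \to X$ above $x$.
Therefore
\begin{equation}
\label{E:evaluation}
	\ev_f(x)=[s(u)].
\end{equation}

\begin{proposition}
\label{P:classification}
Let $L$ be any extension of $K$.
\begin{enumerate}
\item[(a)]
Every element of $H^1(L,G)$ is $[c]$ for some $c \in \Aff^N(L)$.
\item[(b)]
We have $[c']=[c]$ if and only if $c'=\chi(\lambda)^q c+b^q$ for some $\lambda \in T(L)$ and $b \in \Aff^N(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The exact sequence $0 \to \alpha_q \to \G_a \to \G_a \to 0$ gives $H^1(L,\alpha_q^N)=(L/L^q)^N$, with $c$ corresponding to the torsor $z^q=c$.

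(a)
Let $Z$ be a $G$-torsor over $L$.
Its quotient by $\alpha_q^N$ is a $T$-torsor, and so has an $L$-point.
The fiber $Z_0 \subseteq Z$ above this point is an $\alpha_q^N$-torsor, say $z^q=c$, and $Z$ is the $G$-torsor induced from $Z_0$.
Similarly $Y_c$ is induced from its fiber above $1 \in T(L)$, which is $z^q=c$.
Hence $Z \cong Y_c$.

(b)
An isomorphism $Y_{c'} \to Y_c$ induces an automorphism of the trivial $T$-torsor, which is translation by some $\lambda \in T(L)$.
It therefore maps the fiber $z^q=c'$ above $1$ onto the fiber $z^q=\chi(\lambda)^q c$ above $\lambda$, compatibly with the action of $\alpha_q^N$.
Thus $c'-\chi(\lambda)^q c$ is a tuple of $q$-th powers.
Conversely, if $c'=\chi(\lambda)^q c+b^q$, then $(\mu,z) \mapsto (\mu\lambda,z-\chi(\mu)b)$ is a $G$-equivariant isomorphism $Y_{c'} \to Y_c$.
\end{proof}

\subsection{Quasi-projective schemes}

\begin{proposition}
\label{P:projective}
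Let $X$ be quasi-projective, and let $q \ge 3$ be a power of $p$.
Then there is a $G_q$-torsor over $X$ satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{T:cartesian}.
\end{proposition}

\begin{proof}
Choose an immersion $X \to \PP^n$ with $n \ge 1$.
Since $X(L) \cap \PP^n(K)=X(K)$, properties (i) and (ii) are preserved by restricting a torsor from $\PP^n$ to $X$.
So assume that $X=\PP^n$.

Take $A$, $B$ and $\phi$ from Proposition~\ref{P:one function}, and let $d=\deg A=\deg B$.
Let $C \to \PP^n$ be the $\G_m$-torsor obtained as the relative spectrum of $\bigoplus_{m \in \Z}\calO(md)$.
Then $A$ and $B$ are functions on $C$, homogeneous of weight $1$.
Apply Lemma~\ref{L:construction} with $N=r=1$, with $\chi$ the identity character, and with
\[
	s=tB^q+t^2A^q.
\]
This gives a $G_q$-torsor $f\colon Y \to \PP^n$.

Let $L$ be separable over $K$, and let $x \in \PP^n(L)$.
Since $B$ does not vanish at $x$, there is a lift $u \in C(L)$ of $x$ with $B(u)=1$.
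By \eqref{E:evaluation},
\begin{equation}
\label{E:formula}
	\ev_f(x)=[\,t+t^2\phi(x)^q\,].
\end{equation}

Suppose that $\ev_f(x')=\ev_f(x)$.
By Proposition~\ref{P:classification}(b), there are $\lambda \in L^\times$ and $b \in L$ with
\[
	t+t^2\phi(x')^q=b^q+t\lambda^q+t^2(\lambda\phi(x))^q.
\]
Since $q \ge 3$, Lemma~\ref{L:coefficients}(a) applies, and gives $\lambda=1$ and $\phi(x')=\phi(x)$.
Hence $x'=x$ by Proposition~\ref{P:one function}(b).
This proves (i).

Now suppose that $\ev_f(x)$ is the image of $\tau \in H^1(K,G_q)$.
By Proposition~\ref{P:classification}(a), we have $\tau=[c]$ for some $c \in K$.
By Proposition~\ref{P:classification}(b), there are $\lambda \in L^\times$ and $b \in L$ with
\begin{equation}
\label{E:relation}
	c=b^q+t\lambda^q+t^2(\lambda\phi(x))^q.
\end{equation}
Lemma~\ref{L:coefficients}(b) shows that $b$, $\lambda$ and $\lambda\phi(x)$ lie in $K$.
So $\phi(x) \in K$, and $x \in \PP^n(K)$ by Proposition~\ref{P:one function}(c).
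As $b$ and $\lambda$ are in $K$, equations \eqref{E:formula} and \eqref{E:relation} give $\ev_f(x)=[c]=\tau$ already in $H^1(K,G_q)$.
This proves (ii).
\end{proof}

\subsection{Divisorial schemes}

The following lemma is standard.

\begin{lemma}
\label{L:cone}
If $X$ is divisorial, then there are a torsor $\pi\colon C \to X$ under a split torus $T$, a tuple $\chi$ of $N$ characters of $T$, and an immersion $g\colon C \to \Aff^N$ with $g(\lambda u)=\chi(\lambda)g(u)$.
If $X$ is quasi-projective, one may take $T=\G_m$.
\end{lemma}

\begin{proof}
If $X \subseteq \PP^n$, let $C$ be its inverse image in $\Aff^{n+1}-\{0\}$.

In general, choose line bundles $\calL_1,\ldots,\calL_r$ with sections $h_1,\ldots,h_r$ whose nonvanishing loci $X_k$ are affine and cover $X$.
Let $C$ be the relative spectrum of
\[
	\bigoplus_{(m_1,\ldots,m_r) \in \Z^r} \calL_1^{m_1} \otimes \cdots \otimes \calL_r^{m_r}.
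\]
It is a $\G_m^r$-torsor over $X$, and each $h_k$ is a homogeneous function on it.
The open subscheme $\pi^{-1}(X_k)$ is affine, with coordinate ring $\calO(C)[1/h_k]$.
This ring is generated over $K$ by finitely many fractions whose numerators are homogeneous and whose denominators are powers of $h_k$.
Let the coordinates of $g$ be the $h_k$ together with all these numerators.
Over the open subscheme of $\Aff^N$ on which the coordinate corresponding to $h_k$ is invertible, $g$ is a closed immersion.
These open subschemes cover the image of $g$, so $g$ is an immersion.
\end{proof}

\begin{proposition}
\label{P:divisorial}
If $X$ is divisorial, then there is a torsor over $X$ under a group $\alpha_p^N \rtimes \G_m^r$ satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{T:cartesian}.
\end{proposition}

\begin{proof}
Take $C$, $T$, $\chi$ and $g$ from Lemma~\ref{L:cone}.
Let $f$ be the torsor given by Lemma~\ref{L:construction} with $q=p$ and $s=tg^p$.
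Let $L$ be separable over $K$.

Suppose that $x,x' \in X(L)$ satisfy $\ev_f(x')=\ev_f(x)$, and lift them to $u,u' \in C(L)$.
By \eqref{E:evaluation} and Proposition~\ref{P:classification}(b),
\[
	t\,g(u')^p=b^p+t\,g(\lambda u)^p
\]
for some $\lambda \in T(L)$ and $b \in \Aff^N(L)$.
Lemma~\ref{L:coefficients}(a), applied to each coordinate, gives $g(u')=g(\lambda u)$.
Hence $u'=\lambda u$, and $x'=x$.

Next suppose that $\ev_f(x)$ is the image of $\tau=[c]$, where $c \in \Aff^N(K)$.
Then $c=b^p+t\,g(\lambda u)^p$ for some $\lambda \in T(L)$ and $b \in \Aff^N(L)$.
By Lemma~\ref{L:coefficients}(b), both $b$ and $g(\lambda u)$ are $K$-rational.
Since $g$ is an immersion, $\lambda u \in C(K)$.
So $x \in X(K)$, and in $H^1(K,G)$ we have $\ev_f(x)=[s(\lambda u)]=[c-b^p]=\tau$.
\end{proof}

Propositions \ref{P:projective} and~\ref{P:divisorial} together prove Theorem~\ref{T:cartesian}.

\subsection{Adelic points}

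\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $f$ be the torsor of Proposition~\ref{P:projective} in case (a), and that of Proposition~\ref{P:divisorial} in case (b).
Let $(x_v) \in X(\A)^f$, and choose $\tau \in H^1(K,G)$ mapping to $\ev_f(x_v)$ for every $v$.
By Lemma~\ref{L:completion}, we may apply (ii) with $L=K_v$.
Thus each $x_v$ lies in $X(K)$ and satisfies $\ev_f(x_v)=\tau$ in $H^1(K,G)$.
By (i) with $L=K$, all the $x_v$ are the same point of $X(K)$.
Hence
\[
	X(K) \subseteq X(\A)^{\desc} \subseteq X(\A)^f \subseteq X(K). \qedhere
\]
\end{proof}

\begin{remark}
The proof works with any nonempty set of places, and it makes no use of the integrality conditions in the definition of $\A$.
\end{remark}

\begin{remark}
For $X=\PP^1$, the group in Theorem~\ref{T:main}(a) cannot be replaced by a finite group scheme, by a smooth group, or by $G_2$.

If $G$ is finite, then every $G$-torsor over $\PP^1$ comes from $K$, since $\PP^1$ has trivial fundamental group scheme \cite{Nori}.
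So every adelic point survives.

If $G$ is smooth and $x \in \PP^1(K)$, then the scheme of isomorphisms between $Y$ and the constant torsor with fiber $f^{-1}(x)$ is smooth over $\PP^1$, and it has a rational point above $x$.
Hence $\ev_f$ is constant on a neighborhood of $x$ in $\PP^1(K_v)$.
Moving $x$ slightly at one place gives a point of $X(\A)^f-X(K)$.

Finally, if $p=2$, then $H^1(K,G_2)$ has two elements, by Proposition~\ref{P:classification}.
So there are distinct rational points with isomorphic fibers.
Using one of them at a single place and the other elsewhere gives a point of $X(\A)^f-X(K)$.
\end{remark}

\section{The Brauer--Manin obstruction and iterated descent}
\label{S:Brauer}

In this section $K$ is a global function field.

\subsection{Artin--Schreier classes}

For a regular function $h$ on a $K$-scheme $C$, let $[h,t) \in \Br C$ be the class of the cyclic algebra attached to the $\Z/p\Z$-torsor $z^p-z=h$ and the unit $t$.
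We use two classical facts.
The first is Schmid's formula \cite[XIV, \S5]{Serre}: for $a \in K_v$,
\[
	\inv_v [a,t)=\frac1p \Tr_{\F_v/\F_p} \Res_v\left(a\,\frac{dt}{t}\right).
\]
The second is the self-duality of the ad\`eles \cite[IV, \S2]{Weil}.
Since $dt \ne 0$, the homomorphism
\[
	\psi\colon \A \to \F_p, \qquad
	\psi(a)=\sum_v \Tr_{\F_v/\F_p} \Res_v\left(a_v\,\frac{dt}{t}\right)
\]
is nontrivial, and it vanishes on $K$ by the residue theorem.
Self-duality says that an ad\`ele $a$ lies in $K$ if and only if $\psi(ca)=0$ for all $c \in K$.

The next lemma is essentially in \cite{HV}. We include the short proof.

\begin{lemma}
\label{L:quasi-affine}
If $C$ is a locally closed subscheme of $\Aff^N$, then $C(K)=C(\A)^{\AS}=C(\A)^{\Br}$.
\end{lemma}

\begin{proof}
Both adelic sets contain $C(K)$.
Let $(u_v)$ belong to either of them.
Let $h$ be a coordinate function on $\Aff^N$, and let $a=(h(u_v)) \in \A$.
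We claim that for every $c \in K$,
\[
	\sum_v \inv_v [ca_v,t)=0.
\]
If $(u_v) \in C(\A)^{\Br}$, this is the condition imposed by $[ch,t) \in \Br C$.
If $(u_v) \in C(\A)^{\AS}$, then $(u_v)$ survives $z^p-z=ch$.
So there is $e \in K$ having the same class as $ca_v$ in $H^1(K_v,\Z/p\Z)$ for every $v$, and the claim is the reciprocity law for $[e,t) \in \Br K$.

By Schmid's formula, $\psi(ca)=0$ for all $c \in K$.
Hence $a \in K$.
This holds for each coordinate, so $(u_v) \in C(\A) \cap \Aff^N(K)=C(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:iterated}]
Let $\pi\colon C \to X$ be as in Lemma~\ref{L:cone}.
Lemma~\ref{L:quasi-affine} applies to $C$, and $\pi(C(K))=X(K)$ by Hilbert's Theorem~90.
\end{proof}

\subsection{Comparison with number fields}

Let $X$ be smooth, projective and geometrically integral.
Its {\em \'etale Brauer--Manin set} consists of the adelic points that, for every torsor $Y \to X$ under a finite \'etale $K$-group, lift to the Brauer--Manin set of some twist of $Y$.
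Its {\em iterated descent set} consists of the adelic points that, for every torsor $Y \to X$ under a smooth $K$-group, lift to an adelic point of some twist of $Y$ that survives all torsors under smooth $K$-groups over that twist.
Over a number field, both sets equal the descent set \cite{Demarche,Skorobogatov,Cao}.
Moreover, over a number field every point of the Brauer--Manin set survives every torsor under a connected affine group \cite[Th\'eor\`eme~2]{Harari}.

\begin{corollary}
Over every global function field $K$ there is a smooth projective geometrically integral variety $X$ with nonempty \'etale Brauer--Manin set such that
\begin{enumerate}
\item[(a)] $X(\A)^f=\emptyset$ for some torsor $f$ under a connected solvable $K$-group, and
\item[(b)] the iterated descent set of $X$ is empty.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{Poonen} if $p$ is odd, and by \cite{Viray} if $p=2$, there is a smooth projective geometrically integral $X$ with nonempty \'etale Brauer--Manin set and with $X(K)=\emptyset$.
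Theorem~\ref{T:main}(a) gives (a).
The $\G_m$-torsor $C$ of Theorem~\ref{T:iterated} has no nontrivial twists, since $H^1(K,\G_m)=0$.
So the iterated descent set is contained in $\pi(C(\A)^{\AS})=X(K)$, which gives (b).
\end{proof}

\end{document}
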